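# The local maxima of the speed of biased random walk on dynamical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the speed of biased random walk on dynamical percolation on $\mathbb Z^d$, $d\ge2$, over the whole range of biases, when the density $p$ is small and the refresh rate $\mu$ lies between an arbitrary fixed power of $p$ and $\sqrt p$. The speed need not be unimodal: every positive integer occurs as its number of local maxima. We compute this number exactly. It changes across two infinite families of explicit critical curves, the first of which agrees to leading order with the curve $\mu^2=p(1-p)$ of Andres, Gantert, Schmid and Sousi. The proof rests on an explicit approximation of the first two derivatives of the speed, uniform in the bias, in which the traps of each depth contribute one term.

## 1 Introduction

This paper is about how the speed of a driven particle in a slowly changing random medium depends on the driving force.

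Fix $d\ge2$, $p\in(0,1)$ and $\mu>0$. At time $0$ the edges of $\mathbb Z^d$ are **open** independently with probability $p$. Each edge is then **refreshed** at rate $\mu$, which means that its state is sampled again from the same law. We write $\eta_t$ for the set of open edges at time $t$. For a bias $\lambda\ge0$, put $Z_\lambda=e^\lambda+e^{-\lambda}+2d-2$. The walker $(X_t)$ starts at $0$. At rate $1$ it picks a unit vector $u$ with probability
$$q(u)=e^{\lambda u\cdot \mathrm e_1}/Z_\lambda ,$$
**examines** the edge $\{X_t,X_t+u\}$, and crosses it if it is open. This biased model was introduced by Andres, Gantert, Schmid and Sousi, who proved the following.

**Theorem 1.1** ([1, Theorems 1.2 and 1.3]). *Almost surely $X_t/t\to v(\lambda)\mathrm e_1$, where $v(\lambda)>0$ for $\lambda>0$. The function $v$ is eventually strictly increasing if $\mu^2>p(1-p)$, and eventually strictly decreasing if $\mu^2<p(1-p)$.*

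Below the curve $\mu^2=p(1-p)$ the speed therefore has at least one local maximum. On a static supercritical cluster the speed is conjectured to be unimodal, and one might expect the same here. We show that this is false, and we count the local maxima at low density.

For $k\ge0$, write $n=2k+1$ and $m=2k+2$, and define the **critical curves**
$$\mu_k^+=\alpha_k\,p^{a_k},\qquad \mu_k^-=\beta_k\,p^{b_k},\qquad\text{where } a_k=\frac{n^2}2,\quad b_k=m^2+1 .$$
The constants are $\alpha_0=1$ and
$$\alpha_k=\frac{n+2}{(n-2)m}\Big(\frac{(d-1)m^2(n^2-4)}{16n}\Big)^{n/2}\ \ (k\ge1),\qquad
\beta_k=\Big(\frac{(d-1)m}{2}\Big)^{m}(m+2)^{(n+2)/2}\,m^{3n/2}.$$

**Theorem 1.2** (Number of local maxima). *Let $d\ge2$, $\bar a>1$ and $\varepsilon>0$. There is $p_0>0$ with the following property. Suppose that $p<p_0$, that $p^{\bar a}\le\mu\le\sqrt p$, and that $|\log(\mu/\mu_k^\pm)|\ge\varepsilon$ for all $k\ge0$ and both signs. Then $v''\neq0$ at every critical point of $v$, and the number of local maxima of $v$ on $[0,\infty)$ equals*
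$$\#\{k\ge0:\ \mu_k^-<\mu<\mu_k^+\}.$$

Thus, as the environment slows down, a maximum appears at each curve $\mu_k^+$ and disappears at $\mu_k^-$.

**Corollary 1.3.** *Let $a>1/2$ be different from all $a_k$ and $b_k$, let $\mu=p^a$, and let $p\to0$. Then eventually $v$ has exactly one local maximum $\lambda_k$ for each $k\ge0$ with*
$$\tfrac12(2k+1)^2<a<(2k+2)^2+1,$$
*and no others. Their positions satisfy*
$$e^{-(2k+3)\lambda_k}\sim\tfrac14(d-1)(2k+2)^3(2k+1)\,\mu\,p^{2k+1},$$
*and the leftmost one is the global maximum.*

The first values of the number $M(a)$ of local maxima are as follows.

| $a$ | $(\frac12,\frac92)$ | $(\frac92,5)$ | $(5,\frac{25}2)$ | $(\frac{25}2,17)$ | $(17,\frac{49}2)$ | $(\frac{49}2,37)$ | $(37,\frac{81}2)$ | $(\frac{81}2,\frac{121}2)$ | $(\frac{121}2,65)$ |
|---|---|---|---|---|---|---|---|---|---|
| $M(a)$ | 1 | 2 | 1 | 2 | 1 | 2 | 1 | 2 | 3 |

Unimodality is lost and regained three times. It is lost for good at $a=81/2$, because $a_{k+2}<b_k$ for $k\ge3$. The function $M$ has unit jumps and $M(a)=\frac{\sqrt2-1}{2}\sqrt a+O(1)$. Hence, in every dimension $d\ge2$, every positive integer is the number of local maxima of $v$ for some $p$ and $\mu$.

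Theorem 1.2 follows from an explicit description of the speed. Put
$$y_k=\mu e^{(2k+1)\lambda},\qquad \bar y_k=\min(y_k,1/y_k),\qquad \phi_k=\frac{(d-1)(2k+2)^2}{1+(2k+2)y_k},$$
and
$$\Phi(\lambda)=p\tanh\lambda-(2d-2)p\mu e^{-\lambda}+\sum_{k\ge0}p^{2k+2}\phi_k,\qquad
\Theta(\lambda)=pe^{-2\lambda}+\sum_{k\ge0}p^{2k+2}\bar y_k .$$

**Theorem 1.4** (Asymptotic formula). *Let $d\ge2$ and $\bar a>1$. There is $C<\infty$ such that for all $p\le1/3$, all $\mu\in[p^{\bar a},\sqrt p]$ and all $\lambda\ge0$,*
$$\big|\mu^{-1}v'(\lambda)-\Phi'(\lambda)\big|+\big|\mu^{-1}v''(\lambda)-\Phi''(\lambda)\big|\le C\sqrt p\;\Theta(\lambda).$$

The function $\Theta$ is at most a constant times the sum of the absolute values of the terms of $\Phi'$. So the error is small relative to these terms, however small they are.

**Remark 1.5.** These results concern the limit $p\to0$ with $\mu$ polynomial in $p$. They do not cover $\mu\to0$ at fixed $p$, or supercritical $p$, and they leave the static conjecture open. The oscillations are small: the term of index $k$ changes the speed by a fraction of order $p^{2k+1}$.

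### 1.1 Related work

The unbiased walk on dynamical percolation is due to Peres, Stauffer and Steif [18]; see also [15]. Besides Theorem 1.1, it is shown in [1] that $v$ is increasing on $[0,\infty)$ if $\mu$ is large given $p$, or if $p$ is close to $1$ given $\mu$. Olzhabayev and Schmid [17] proved eventual increase on the curve $\mu^2=p(1-p)$. Yang and Wang [22] decided eventual monotonicity for every direction of the bias, and Couillard [10] treated dynamical conductances. The criteria in these papers come from expansions at $\lambda=\infty$ with $p$ and $\mu$ fixed, which do not see the maxima studied here.

Biased walk on a static cluster goes back to Barma and Dhar [3]. Its speed is positive for small bias and zero for large bias [9, 20], with a sharp transition [14]. See [5, 8] for the conjectured unimodal picture, and [13] for an expansion near $p=1$. Other shapes occur for i.i.d. conductances [8] and for specially constructed dependent percolation [11]. The fact that traps have integer depths is known to produce log-periodic effects in time [6, 19]. Here it produces oscillations in the bias. In physics, a speed that decreases with the force is called negative differential mobility; see [4, 7] for dynamic environments.

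Our regeneration times are a variant of those in [1, 15, 18]. Complex attempt probabilities were used in [22, Lemma 2.4] to prove analyticity, and we need a quantitative form of that argument. A different perturbation series for the speed is given in [2]; it requires the perturbation to be smaller than the spectral gap of the environment. Spanning trees are a classical tool for Markov chains at low temperature; see [12, Chapter 6] and [16].

### 1.2 Overview of proof ideas

We call $x_1$ the **height** of $x\in\mathbb Z^d$. Edges parallel to $\mathrm e_1$ are **vertical** and all others are **horizontal**. Let $U_k$ denote any path that goes $k$ steps down, one step horizontally and $k$ steps up. Let $J_k$ denote such a path followed by one more step up.

Measure time in units of $1/\mu$. At low density the walker mostly advances along isolated vertical edges, which gives the term $p\tanh\lambda$ in $\Phi$. Occasionally it sits at the lower end of an open $J_k$. It can then gain one unit of height by first descending $k$ steps, which takes a time of order $y_k$. This route is lost when $y_k$ passes $1$, so the speed has a downward step of size about $p^{2k+2}$. A new maximum appears if this step is steeper than $p\tanh\lambda$ and is well separated from the step before it.

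To prove this we need to control terms of arbitrarily high order in $p$, uniformly in $\lambda$ and $\mu$. We expand $v/\mu$ in powers of $p$, with coefficients built from resolvents of the walk on finite graphs. A spanning tree argument shows that these resolvents vary appreciably at large bias only where some $y_k$ is of order one. A reflection symmetry removes the effect of $U_k$ at order $p^{2k+1}$, and a mass transport computation identifies the effect of $J_k$ at order $p^{2k+2}$. We differentiate the remainder by interpolation, using an a priori bound that is polynomial in $1/\mu$.

### 1.3 Organisation

Section 2 contains the a priori bound and Section 3 the expansion in $p$. Theorem 1.4 is proved in Section 4. Theorem 1.2 and Corollary 1.3 are proved in Section 5.

### 1.4 Open problems

For large $a$, Corollary 1.3 places the optimal bias near $(\frac12\log\frac1\mu\log\frac1p)^{1/2}$. This suggests the following.

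**Question 1.6.** Fix $p<p_c$ and let $\mu\to0$. Does the number of local maxima tend to infinity? Is the optimal bias asymptotic to $(\log(1/\mu)/(2\xi(p)))^{1/2}$, where $\xi(p)$ is the correlation length?

**Question 1.7.** Can the speed have more than one local maximum when $p>p_c$?

## 2 Regeneration times and regularity of the speed

From now on $p\le1/3$ and $\mu\le1$. Constants $c,C$ may depend on $d$, on $\bar a$ and on fixed integer indices, but never on $p,\mu,\lambda$. We write
$$\delta=e^{-\lambda},\qquad \hat Z=\delta Z_\lambda=1+(2d-2)\delta+\delta^2,$$
so that $q(u)=\delta^{1-u\cdot \mathrm e_1}/\hat Z$. This also makes sense for $\delta=0$.

The regeneration times of [1] have mean $e^{1/\mu}$, which is too large for our purpose. Instead, let $K_t$ be the set of edges that have been examined by time $t$ and not refreshed since their last examination. Let $\sigma$ be the time of the first attempt, let
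$$\tau=\inf\{t>\sigma:K_t=\emptyset\},$$
and let $\mathcal U$ be the number of attempts up to time $\tau$.

**Lemma 2.1.** *Let the attempt directions have an arbitrary law $q$ on the unit vectors. Then $\mathbb P(\mathcal U>j)\le Ce^{-\gamma j}$ for all $j\ge0$, where $\gamma=c\mu^{5d+2}$ and $c,C$ depend only on $d$.*

**Proof.** Let $(\mathcal F_t)$ be the filtration generated by the walk, the environment and their clocks, and put $T=2+\mu^{-1}\log(8/\mu)$. An edge of $K_{t+T}$ has either stayed in $K$ since time $t$ without a refresh, or was examined later and not refreshed afterwards. Hence
$$\mathbb E\big[|K_{t+T}|\mid\mathcal F_t\big]\le e^{-\mu T}|K_t|+1/\mu\le |K_t|/4+1/\mu. \tag{2.1}$$

Suppose that $|K_t|\le4/\mu$, and consider three independent events:

- There is no attempt in $[t,t+1]$ or in $[t+T-1,t+T]$.
- Each edge at $X_t$ is refreshed to closed in both of these intervals, and is never refreshed to open in $[t,t+T]$.
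- Every other edge of $K_t$ is refreshed in $[t,t+T]$.

On their intersection the walker does not move and $K_{t+T}=\emptyset$. The intersection has probability at least
$$e^{-2}\,(1-e^{-\mu/2})^{4d}e^{-d\mu T}\cdot\tfrac12\ \ge\ \rho:=c\mu^{5d},$$
and we may assume $\rho\le1/2$.

Put $W_t=1+\rho\mu|K_t|/2$. We claim that
$$\mathbb E\big[W_{t+T}\mathbf 1\{K_{t+T}\ne\emptyset\}\mid\mathcal F_t\big]\le(1-\rho/2)W_t .$$
If $|K_t|\le4/\mu$, then (2.1) bounds the left side by $1-\rho/2+(W_t-1)/4$. Otherwise it bounds it by $1+(W_t-1)/2$, and $W_t-1>2\rho$. The claim follows in both cases.

Iterating from time $\sigma$ gives $\mathbb P(\tau>\sigma+jT)\le2(1-\rho/2)^j$. Finally, $T\le C\mu^{-2}$ and
$$\mathbb P(\mathcal U>j)\le\mathbb P(\tau>\sigma+j/4)+\mathbb P(\mathrm{Poisson}(j/4)\ge j).\qquad\square$$

**Proposition 2.2.** *The speed is an analytic function of $\delta\in[0,1]$, and $|\partial_\delta^3v|\le C\mu^{-\kappa_0}$ for some $\kappa_0=\kappa_0(d)$.*

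**Proof.** Given the history of the walk, of $K$ and of the examined states, the edges outside $K_t$ are open independently with probability $p$. So the successive returns of $K$ to $\emptyset$ cut the walk into i.i.d. pieces. The renewal-reward theorem and the identity $\mathbb E[\tau]=\mathbb E[\mathcal U]$ give
$$v=\mathbb E[X_\tau\cdot \mathrm e_1]/\mathbb E[\mathcal U].$$

Let $\pi(u_1,\dots,u_j)$ be the probability that $\mathcal U=j$ when the first $j$ attempt directions are prescribed to be $u_1,\dots,u_j$. It does not depend on $q$. Both expectations above have the form
$$\sum_{j\ge1}\ \sum_{u_1,\dots,u_j}\chi(u_1,\dots,u_j)\prod_{i=1}^jq(u_i),$$
where $\chi$ does not depend on $q$ and $|\chi|\le j\pi$.

If $\delta$ is complex and within distance $c\gamma$ of $[0,1]$, then $s:=\sum_u|q(u)|\le e^{\gamma/2}$. By Lemma 2.1 for the law $|q|/s$, the series converges uniformly there and is bounded by $C\gamma^{-2}$. Cauchy's estimates bound its first three derivatives on $[0,1]$ by $C\gamma^{-5}$. Since $\mathbb E[\mathcal U]\ge1$ on $[0,1]$, the claim follows. $\square$

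## 3 Expansion of the speed in the density

Put $Y_t=X_{t/\mu}$ and $\omega_t=\eta_{t/\mu}$, and let $w=v/\mu$ be the speed of $Y$. For an edge $e$ and a function $g$ on $\mathbb Z^d$, set
$$A_eg(x)=\mu^{-1}q(x'-x)\big(g(x')-g(x)\big)\quad\text{if }e=\{x,x'\},$$
and $A_eg(x)=0$ if $x\notin e$. For a finite set of edges $\zeta$ and an integer $l\ge1$, put
$$A_\zeta=\sum_{e\in\zeta}A_e,\qquad R_{\zeta,l}=l\,(l-A_\zeta)^{-1},\qquad R_\zeta=R_{\zeta,|\zeta|}.$$
Then $R_{\zeta,l}(x,\cdot)$ is the law of the walk on the frozen graph $\zeta$, started at $x$, at an independent exponential time of rate $l$. So $R_{\zeta,l}$ is a stochastic matrix that preserves the components of $\zeta$. Isolated vertices count as components.

The generator of $(Y,\omega)$ is $\mathcal L=A+D+pB$. Here $A=\sum_e\mathbf 1\{e\in\eta\}A_e$, and
$$Dg(x,\eta)=\sum_{e\in\eta}\big(g(x,\eta\setminus e)-g(x,\eta)\big),\qquad
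Bg(x,\eta)=\sum_e\big(g(x,\eta\cup e)-g(x,\eta\setminus e)\big).$$
Write $I_F=\mathbf 1\{F\subset\eta\}$ for a finite set of edges $F$. If $g$ depends only on $x$, then
$$A(gI_F)=\sum_e(A_eg)I_{F\cup e},\qquad D(gI_F)=-|F|gI_F,\qquad B(gI_F)=g\sum_{e\in F}I_{F\setminus e}. \tag{3.1}$$

We solve $\mathcal L(x_1+\text{corrector})=w$ order by order in $p$. Let $g_0^\emptyset(x)=x_1$, let $g_n^\emptyset=0$ for $n\ge1$, and let $g_{-1}^F=0$. For $F\ne\emptyset$ define $g_n^F$, by recursion on $n$ and then on $|F|$, through
$$(|F|-A_F)g_n^F=\sum_{e\in F}A_eg_n^{F\setminus e}+\sum_{e\notin F}g_{n-1}^{F\cup e}. \tag{3.2}$$
For finite $\eta$, put
$$h_n^\eta=\sum_{F\subset\eta}g_n^F,\qquad w_n=\sum_eg_{n-1}^{\{e\}}(0).$$
We call $n+|\eta|$ the **degree** of $h_n^\eta$ and of $g_n^\eta$, and $n$ the degree of $w_n$. None of these quantities depends on $p$.

**Lemma 3.1.** *The recursion is well defined, and the following hold.*

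1. *If $F\neq\emptyset$ and $g_n^F(x)\ne0$, then $F$ and $x$ lie in a connected subgraph with at most $n+|F|$ edges.*
2. *For finite $\eta\ne\emptyset$,*
$$|\eta|\,h_n^\eta=R_\eta s_n^\eta,\qquad\text{where}\quad s_n^\eta=\sum_{e\in\eta}h_n^{\eta\setminus e}+\sum_e\big(h_{n-1}^{\eta\cup e}-h_{n-1}^{\eta\setminus e}\big)-w_n . \tag{3.3}$$
3. *Each of $h_n^\eta(x)$, $g_n^\eta(x)$ and $w_n$ is a polynomial, with coefficients independent of $\lambda$ and $\mu$, in entries of matrices $R_\zeta$ with $|\zeta|$ at most its degree.*

**Proof.** We prove (1) along the recursion; it shows that the sums in (3.2) are finite. If $g_n^F(x)\ne0$, then the right side of (3.2) is non-zero at some $x'$ in the $F$-component of $x$. If a term of the first sum is non-zero at $x'$, add $e$ to the subgraph provided for $g_n^{F\setminus e}$, or take $e$ alone when $F=\{e\}$. If a term of the second sum is non-zero, use the subgraph provided for $g_{n-1}^{F\cup e}$. In both cases the subgraph contains $F$ and $x'$, and hence $x$.

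For $F\neq\emptyset$ the functions $g_n^F$ are translation covariant, so $\sum_eg_{n-1}^{\{e\}}(x)=w_n$ for every $x$. By (3.1), this and (3.2) say that $h_n(x,\eta)=h_n^\eta(x)$ satisfies $(A+D)h_n+Bh_{n-1}=w_n$. That is (3.3).

By (1), only edges within distance $n+|\eta|$ of $x$ contribute to $s_n^\eta(x)$. No term of $s_n^\eta$ has degree above $n+|\eta|$. Also $w_n=\sum_e(h_{n-1}^{\{e\}}-h_{n-1}^\emptyset)(0)$. So (3) follows by induction for $h$ and $w$, and by inclusion-exclusion for $g$. $\square$

From here on, $\partial$ denotes the derivative in $\lambda$ at fixed $p$ and $\mu$.

**Proposition 3.2.** *There is $\kappa=\kappa(d)\ge1$ such that for every $N\ge1$ and $i=1,2$,*
$$\Big|\partial^i\Big(w-\sum_{n=1}^Np^nw_n\Big)\Big|\le C_N\,\mu^{-\kappa}p^{N/3}\,\delta .$$

**Proof.** Put $r=w-\sum_{n=1}^Np^nw_n$ and $\mathcal G=\sum_{n+|F|\le N}p^ng_n^FI_F$. By Lemma 3.1, the function $\mathcal G(x,\eta)-x_1$ is bounded and depends only on edges near $x$. By (3.1) and (3.2),
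$$\mathcal L\mathcal G=\sum_{n=1}^Np^nw_n+\sum_{n+|F|=N}\ \sum_{e\notin F}p^n(A_eg_n^F)\,I_{F\cup e}. \tag{3.4}$$
At a given $x$, the double sum has at most $C_N$ non-zero terms, and $|A_eg_n^F|\le C_N/\mu$.

Let $t\ge s=\log(1/p)$. Condition on the past up to time $t-s$ and on the number $j$ of attempts in $(t-s,t]$. The edges are then independent at time $t$, and each is open with probability at most $p+e^{-s}=2p$. The position $Y_t$ lies in a known set of $(2j+1)^d$ sites. Since $j$ is Poisson with mean $s/\mu$, a union bound gives, for any finite set of edges $F$,
$$\mathbb P(Y_t+F\subset\omega_t)\le C(s/\mu)^d(2p)^{|F|}.$$
Apply Dynkin's formula to $\mathcal G$, divide by $t$ and let $t\to\infty$. With (3.4) we obtain, uniformly in $\delta\in[0,1]$,
$$|r|\le C_N\mu^{-d-1}s^dp^{N+1}\le C_N\mu^{-d-1}p^N.$$

Next, $\partial_\delta R_\zeta=|\zeta|^{-1}R_\zeta(\partial_\delta A_\zeta)R_\zeta$, so $|\partial_\delta^3w_n|\le C\mu^{-3}$ by Lemma 3.1(3). With Proposition 2.2 this gives $|\partial_\delta^3r|\le C_N\mu^{-\kappa}$ for some $\kappa=\kappa(d)\ge d+1$. Taylor's formula on $[0,1]$ gives
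$$\|\partial_\delta^ir\|_\infty\le C\big(\ell^{-i}\|r\|_\infty+\ell^{3-i}\|\partial_\delta^3r\|_\infty\big)\qquad(0<\ell\le1,\ i=1,2).$$
Take $\ell=p^{N/3}$ and use $\partial=-\delta\partial_\delta$. $\square$

## 4 Asymptotic formula for the speed

This section is devoted to Theorem 1.4. The main step is the following estimate on the coefficients, in which $\bar y_{-1}=0$ by convention.

**Proposition 4.1.** *Let $k\ge0$ and $i\in\{1,2\}$.*

1. *If $k\ge1$ and $y_{k-1}\le1$, then $|\partial^iw_{2k+1}|\le C(\delta^2+y_{k-1})$.*
2. *If $y_k\le1$, then $|\partial^i(w_{2k+2}-\phi_k)|\le C(\delta^2+\delta y_k)$.*
3. *If $k$ is the least index with $y_k>1$, then*
$$|\partial^i(w_{2k+2}-\phi_k)|\le C(\delta+\bar y_{k-1}),\qquad |\partial^iw_n|\le C(\delta+\bar y_{k-1}+\bar y_k)\quad\text{for each }n.$$

Its proof takes up Sections 4.1 to 4.3. We first deduce the theorem.

**Proof of Theorem 1.4.** We have
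$$p\mu\delta\le\Theta. \tag{4.1}$$
Indeed, $p\mu\delta\le p\delta^2$ if $\delta\ge\mu$, and otherwise $p\mu\delta\le p^2\delta/\mu=p^2\bar y_0$.

Fix an even $N\ge3(\bar a\kappa+\bar a+2)$. By (4.1), the error in Proposition 3.2 is at most $Cp\Theta$. The same holds for the derivatives of the terms of $\Phi$ with $2j+2>N$, since $|\partial^i\phi_j|\le C(j+1)^5\bar y_j$ and $\bar y_j\le\delta/\mu$. It remains to compare the terms of each order $n\le N$.

Solving (3.2) on a single edge gives
$$w_1=\frac{1-\delta^2}{1+\delta^2+\mu\hat Z}.$$
Hence $w_1-\tanh\lambda+(2d-2)\mu\delta=\mu\Psi(\delta,\mu)$, where $\Psi$ is smooth and $\partial_\delta\Psi(0,0)=0$. The error at order $1$ is therefore at most $Cp\mu\delta(\delta+\mu)\le C\mu\Theta$, and $\mu\le\sqrt p$.

Let $k$ be the least index with $y_k>1$, or $k=\infty$ if there is none. For $j\ge1$ we have $y_{j-1}=\delta^2y_j$ and
$$p^{2j+2}(\bar y_{j-1}\bar y_j)^{1/2}\le p\Theta. \tag{4.2}$$
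Also $p^n\delta^2\le p\Theta$ for $n\ge2$. There are four cases.

*Order $n=2j+1$ with $1\le j\le k$.* Use Proposition 4.1(1) and $p^{2j+1}y_{j-1}\le p\Theta$.

*Order $n=2j+2$ with $j<k$.* Use Proposition 4.1(2). If $j\ge1$, then $\delta y_j=(\bar y_{j-1}\bar y_j)^{1/2}$ and (4.2) applies. If $j=0$, then
$$p^2\delta y_0=(p\mu)^{1/3}(p^2y_0)^{2/3}(p\delta^2)^{1/3}\le\sqrt p\,\Theta .$$

*Order $n=2k+2$.* Use Proposition 4.1(3). If $k\ge1$, then $p^n\bar y_{k-1}\le p^2\Theta$, and $\delta=(\bar y_{k-1}\bar y_k)^{1/2}$, so (4.2) applies. If $k=0$, then $p^2\delta=\mu p^2\bar y_0\le\mu\Theta$.

*Order $n\ge2k+3$.* We have $\delta\le\bar y_{k-1}+\bar y_k$, and $\bar y_j\le\bar y_k$ for $j>k$. By Proposition 4.1(3), the derivatives of $p^nw_n$ and of the corresponding term of $\Phi$, if any, are at most $Cp^{2k+3}(\bar y_{k-1}+\bar y_k)\le Cp\Theta$. $\square$

### 4.1 Resolvents and spanning trees

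Put $\theta_{-1}=0$ and $\theta_k=2k+1$ for $k\ge0$. With $y_{-1}=\mu$ we have $y_k=\mu\delta^{-\theta_k}$ for all $k\ge-1$.

**Definition 4.2.** Let $k\ge0$. A function of $(\lambda,\mu)$ is **$k$-smooth** if it equals $\Psi(\delta,y_{k-1},1/y_k)$ for a smooth function $\Psi$ on $[0,\infty)^3$. It is **$k$-shallow** if it equals $\Psi(\delta,y_{k-1})$ for a smooth function $\Psi$ on $[0,\infty)^2$ with $\partial_\delta\Psi(0,0)=0$.

Both classes are closed under sums and products. For a $k$-smooth function $f$ and $y>0$, let
$$f^*(y)=\Psi(0,0,1/y).$$
This is the limit of $f$ as $\delta\to0$ with $y_k=y$ fixed. If $f$ is $k$-shallow, then $f^*$ is constant.

A **trap of depth $j\ge0$** is a self-avoiding path that contains a horizontal edge $j$ levels below the lower of its two ends. It has at least $2j+1$ edges, with equality only for $U_j$. If its ends have different heights, it has at least $2j+2$ edges, with equality only for $J_j$. Removing the horizontal edge of $J_j$ leaves a **short arm** with $j+1$ vertices and a **long arm** with $j+2$ vertices.

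**Lemma 4.3.** *For every $k\ge0$, the entries of $R_{\zeta,l}$ are $k$-smooth. They are $k$-shallow if $\zeta$ contains no trap of depth at least $k$.*

**Proof.** We may assume that $\zeta$ is connected. Add a vertex $\dagger$ and join it to every vertex of $\zeta$. Give the edges the conductances
$$c(x,x')=\delta^{-(x_1+x_1')},\qquad c(x,\dagger)=l\hat Z\mu\,\delta^{-(2x_1+1)}.$$
At each $x$ these are proportional to the jump rates of $A_\zeta$ and the killing rate $l$. So $R_{\zeta,l}(x,z)$ is the probability that the network walk from $x$ first enters $\dagger$ from $z$.

Choose a spanning tree with probability proportional to the product of its conductances. By Wilson's theorem [21], its path from $x$ to $\dagger$ has the law of the loop erasure of that walk. Hence
$$R_{\zeta,l}(x,z)=\mathbb P\big(\text{the tree path from $x$ to $\dagger$ ends with the edge }z\dagger\big). \tag{4.3}$$

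For $\theta\ge0$, which stands for $\log\mu/\log\delta$, give $\{x,x'\}$ the **score** $x_1+x_1'$ and give $x\dagger$ the score $2x_1+1-\theta$. Call $x$ a root of a tree $T$ if $x\dagger\in T$. A tree is **optimal** if its total score is maximal. The maximal score is convex and piecewise affine in $\theta$.

We claim that its slope can change at $\theta>0$ only if $\theta=2j+1$ and $\zeta$ contains a trap of depth $j$. We use the following observation.

> $(*)$ If a vertical edge has the least score on a self-avoiding lattice path, then its lower endpoint is an end of the path.

This holds because every other lattice edge at that endpoint has a smaller score.

At a change of slope there are optimal trees with different numbers of roots. Any two optimal trees are linked by a sequence of optimal trees, each obtained from the previous one by exchanging one edge. So there are optimal trees $T$ and $T-z\dagger+e$ with $e\in\zeta$. The cycle in $T+e$ consists of $z\dagger$, a path in $\zeta$ from $z$ to some $z'$, and $z'\dagger$. By optimality, $e$ and $z\dagger$ both have the least score on this cycle. In particular $z_1'\ge z_1$. If $e$ were vertical, then by $(*)$ its score would be at least $2z_1+1$, which exceeds that of $z\dagger$. So $e$ is horizontal, at some height $z_1-j$, and equality of the scores gives $\theta=2j+1$. This proves the claim.

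Consequently one tree $T_0$ is optimal throughout $[\theta_{k-1},\theta_k]$. The weight of any tree divided by that of $T_0$ is $(l\hat Z)^r\mu^r\delta^i$, with integers $r,i$ such that $i+r\theta\ge0$ on this interval. We have
$$\mu^r\delta^i=\delta^{i+r\theta_{k-1}}\,y_{k-1}^{\,r}\quad(r\ge0),\qquad \mu^r\delta^i=\delta^{i+r\theta_k}\,(1/y_k)^{-r}\quad(r<0).$$
All exponents are non-negative integers. So (4.3) is a ratio of smooth functions of $(\delta,y_{k-1},1/y_k)$, with denominator at least $1$.

If there is no trap of depth at least $k$, then $T_0$ is optimal on $[\theta_{k-1},\infty)$. This forces $r\ge0$, so the entry equals $\Psi(\delta,y_{k-1})$. Letting $\mu\to0$ shows that $\Psi(\delta,0)$ is the equilibrium probability $\delta^{-2z_1}/\sum_{z'}\delta^{-2z'_1}$. This is a smooth function of $\delta^2$, so $\partial_\delta\Psi(0,0)=0$. $\square$

**Lemma 4.4.** *Fix $k\ge0$, put $m=2k+2$, and let $1\le|\zeta|\le m$.*

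1. *If $\zeta$ is not a $J_k$, then $R_\zeta^*(x,\cdot)$ is supported on the highest vertices of the component of $x$.*
2. *Let $\zeta$ be a $J_k$ with lower end $z_-$ and upper end $z_+$. For $x$ on the long arm, $R_\zeta^*(x,z_+)=1$. For $x$ on the short arm,*
$$R_\zeta^*(x,z_+)=1-R_\zeta^*(x,z_-)=\frac1{1+my}.$$

**Proof.** Only trees that are optimal at $\theta=\theta_k$ contribute to the limit of (4.3). Let $z$ be a root of such a tree, and suppose that a self-avoiding path $P\subset\zeta$ leads from $z$ to a strictly higher vertex $z'$.

Removing $z\dagger$ splits the tree in two, and some edge of $P\cup\{z'\dagger\}$ joins the two parts. By optimality its score is at most that of $z\dagger$, which is $2z_1-2k$. So it is not $z'\dagger$, and the least score on $P$ is at most $2z_1-2k$. By $(*)$ this least score belongs to a horizontal edge. Thus $P$ is a trap of depth at least $k$ whose ends have different heights. Since $|\zeta|\le m$, we conclude that $\zeta=P$ is a $J_k$ and $z=z_-$.

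This proves (1), and shows that in (2) only $z_-$ and $z_+$ can be roots. The best tree with one root is $\zeta+z_+\dagger$. The best tree with both roots is obtained from it by replacing the horizontal edge by $z_-\dagger$. The weight of the second tree is $m\hat Zy_k$ times that of the first, and (2) follows from (4.3). $\square$

### 4.2 The contribution of a trap

Let $U$ be a $U_k$ with horizontal edge $e_0$. Call a function or a row vector on $\mathbb Z^d$ **symmetric** if it is invariant under the reflection that exchanges the endpoints of $e_0$. For symmetric $g$ and $f$,
$$R_Ug=R_{U\setminus e_0,\,2k+1}\,g,\qquad fR_U=fR_{U\setminus e_0,\,2k+1}. \tag{4.4}$$
Indeed, the right sides are symmetric, so $A_{e_0}$ annihilates them, and they solve the equations that define the left sides. The graph $U\setminus e_0$ contains no trap.

**Lemma 4.5.** *All $h_n^\eta(x)$ and $w_n$ of degree at most $2k+1$ are $k$-shallow.*

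**Proof.** We use induction along (3.3). By Lemma 4.3, the entries of $R_\eta$ are $k$-shallow unless $\eta$ is a $U_k$. In that case $n=0$, and $s_0^\eta=\sum_{e\in\eta}h_0^{\eta\setminus e}$ is symmetric, because the reflection preserves heights and jump rates. By (4.4) we may then replace $R_\eta$ by a matrix with $k$-shallow entries. $\square$

So traps of depth $k$ first produce a step at order $2k+2$. We now compute it.

**Proposition 4.6.** *Fix $k\ge0$ and put $m=2k+2$. Then*
$$w_m^*(y)=\mathrm{const}+\frac{(d-1)m^2}{1+my}.$$

**Proof.** Every quantity in (3.3) is $k$-smooth. Throughout this proof we replace each by its limit and omit the star. A dot denotes the derivative in $y$.

By Lemma 4.5, everything of degree less than $m$ has derivative zero. For $1\le|\eta|\le m$ put
$$u^\eta=\dot h^\eta_{m-|\eta|}=\dot g^\eta_{m-|\eta|}.$$
By Lemma 3.1(1), each $u^\eta$ has finite support, and up to translation only finitely many are non-zero. Differentiating (3.3) gives, for $1\le|\eta|<m$,
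$$|\eta|\,u^\eta=R_\eta\sum_{e\notin\eta}u^{\eta\cup e}+\dot R_\eta\,s^\eta_{m-|\eta|}. \tag{4.5}$$

*Step 1: reduction to graphs with $m$ edges.* Define row vectors by $f^\emptyset\equiv1$ and
$$\bar f^\eta=\frac1{|\eta|}\sum_{e\in\eta}f^{\eta\setminus e},\qquad f^\eta=\bar f^\eta R_\eta .$$
They describe unit masses placed at all sites, which move as the edges of $\eta$ are opened in random order. By induction, the $f^\eta$-mass of a component of $\eta$ equals its number of vertices. Let
$$S_j=\sum_{|\eta|=j}|\eta|\,\bar f^\eta u^\eta ,$$
where the sum runs over $\eta$ up to translation. By translation covariance, $S_1=\sum_eu^{\{e\}}(0)=\dot w_m$.

For $|\eta|<m$ we have $\bar f^\eta\dot R_\eta=0$. This follows from Lemma 4.3 if $\eta$ is not a $U_k$. If it is, then $\bar f^\eta$ is symmetric and we use (4.4). Multiplying (4.5) by $\bar f^\eta$ and summing gives, for $j<m$,
$$S_j=\sum_{|\eta|=j}\ \sum_{e\notin\eta}f^\eta u^{\eta\cup e}=\sum_{|\zeta|=j+1}\ \sum_{e\in\zeta}f^{\zeta\setminus e}u^\zeta=S_{j+1}.$$
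Hence $\dot w_m=S_m$.

*Step 2: only $J_k$ contributes.* Suppose that $|\eta|\le m$ and $\eta$ is not a $J_k$. Then $h_0^\eta(x)$ is the maximal height in the component of $x$. This follows by induction from (3.3) and Lemma 4.4(1), since a highest vertex stays highest when an edge is removed. In particular $u^\eta=0$ if $|\eta|=m$.

Now let $J$ be a $J_k$. After any one edge of $J$ is removed, each of $z_-$ and $z_+$ is highest in its component. By (3.3) and Lemma 4.4(2), $h_0^J$ equals the height of $z_-$ plus $1/(1+my)$ on the short arm $V$, and does not depend on $y$ elsewhere. There are $2d-2$ paths $J_k$ up to translation, so
$$S_m=(2d-2)\Big(\sum_{e\in J}f^{J\setminus e}(V)\Big)\frac{\mathrm d}{\mathrm dy}\,\frac1{1+my}.$$

*Step 3: the mass of the short arm.* If $e$ is horizontal, then $f^{J\setminus e}(V)=k+1$. If $e$ is the top edge of the long arm, the same holds by symmetry. Now let $1\le i\le k$ and apply Lemma 4.4(1). If $e$ is the $i$-th edge from the bottom of the short arm, then $V$ loses $i$ units of mass to $z_+$. If $e$ is the $i$-th edge from the bottom of the long arm, then $V$ gains $i$ units.

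The losses and gains cancel, so $\sum_ef^{J\setminus e}(V)=m(k+1)=m^2/2$. This proves the proposition. $\square$

### 4.3 Derivatives of the coefficients

**Proof of Proposition 4.1.** We have $\partial\delta=-\delta$ and $\partial y_j=\theta_jy_j$. So if a function is a monomial in $\delta,y_{k-1},y_k^{\pm1}$ times a smooth function of these variables, then its derivatives are the same monomial times smooth functions. Below, $\Psi_1,\Psi_2,\Psi_3$ are smooth functions obtained from Taylor's formula. Their arguments lie in $[0,1]$.

(1) By Lemma 4.5, $w_{2k+1}=\mathrm{const}+\delta^2\Psi_1+y_{k-1}\Psi_2$.

(2) By Lemma 4.5, $w_{2k+2}$ is $(k+1)$-shallow. So $w_{2k+2}-\phi_k=\Psi(\delta,y_k)$ with $\partial_\delta\Psi(0,0)=0$. By Proposition 4.6, $\Psi(0,\cdot)$ is constant. Hence
$$w_{2k+2}-\phi_k=\mathrm{const}+\delta^2\Psi_1+\delta y_k\Psi_2 .$$

(3) The function $\phi_k$ and all $w_n$ are $k$-smooth. With Proposition 4.6 this gives
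$$w_{2k+2}-\phi_k=\mathrm{const}+\delta\Psi_1+y_{k-1}\Psi_2,\qquad w_n=\mathrm{const}+\delta\Psi_1+y_{k-1}\Psi_2+y_k^{-1}\Psi_3 .$$
This proves (3) for $k\ge1$.

For $k=0$, put $t=1/y_0$, so that $y_{-1}=\mu$ and $\delta=\mu t$. Then $w_2-\phi_0=\mathrm{const}+\mu\Psi_1(\mu,t)$ and $w_n=\Psi_2(\mu,t)$. In these variables $\partial=-t\partial_t$, which gives the bounds $C\mu t=C\delta$ and $Ct=C\bar y_0$. $\square$

## 5 Number of local maxima

**Proof of Theorem 1.2.** By compactness it suffices to consider a sequence of admissible pairs $(p,\mu)$ with
$$p\to0,\qquad \log\mu/\log p\to a\in[1/2,\bar a],$$
and to prove the conclusion far enough along it. As in the introduction, $n=2k+1$ and $m=2k+2$. Put
$$H=\frac{e^{2\lambda}w'}{4p},\qquad E=\frac{d-1}2\,y_0,\qquad
G_k=-\frac{p^ne^{2\lambda}\phi_k'}4=\frac{d-1}4\,m^3np^ne^{2\lambda}\frac{y_k}{(1+my_k)^2},$$
and $G=\sum_kG_k$. The critical points of $v$ are the zeros of $H$, and at such a point $v''$ has the sign of $H'$.

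Since $e^{2\lambda}\Theta/p\le C(1+G)$, Theorem 1.4 gives, uniformly in $\lambda\ge0$,
$$H=(1+\delta^2)^{-2}+E-G+o(1+G),\qquad H'=O(\delta^2)+E-G'+o(1+G). \tag{5.1}$$

For $k\ge1$, the function $\log G_k$ is strictly concave on $\mathbb R$ and is maximal where $my_k=(n+2)/(n-2)$. Substituting this value gives
$$\max_{\lambda\in\mathbb R}G_k=(\mu_k^+/\mu)^{2/n}\le Cn^3p^n\mu^{-2/n}, \tag{5.2}$$
with $C$ independent of $k$. Also $|G_k'|\le(n+2)G_k$. So the indices with $a_k>a$ together contribute $o(1)$ to $G$ and $G'$, and eventually all of them satisfy $\mu>\mu_k^+$. We call the finitely many other indices **active**. We also note that
$$\frac{G_0}E=\frac p{\mu^2}\Big(\frac{2y_0}{1+2y_0}\Big)^2,\qquad G_0'\ge G_0 . \tag{5.3}$$

*The case $a=1/2$.* Only $k=0$ is active, and $p/\mu^2\ge e^{2\varepsilon}$. By (5.1) and (5.3), $H(0)>0$ and $H<0$ for large $\lambda$. Along any sequence of zeros of $H$ we have
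$$(1+o(1))G_0=(1+\delta^2)^{-2}+E+o(1).$$
Since $G_0\le Cp\delta^{-2}$, this forces $\delta\to0$. By (5.3) it also forces $y_0$, and hence $E$ and $G_0$, to stay bounded. Therefore $H'\le E-G_0+o(1)=-1+o(1)$ at these zeros. So $H$ has exactly one zero, and it is a non-degenerate maximum of $v$, as claimed.

*The case $a>1/2$.* Now $p/\mu^2\to\infty$, so (5.3) gives $E=o(1+G)$ uniformly in $\lambda$. We may thus drop $E$ from (5.1).

Let $L=\log(1/p)$. If $\lambda/L\to\infty$, then $G_0\to\infty$. If $\lambda/L\to\xi<\infty$, then
$$G_k=p^{\gamma_k(\xi)+o(1)},\qquad\text{where}\quad \gamma_k(\xi)=n-2\xi+|a-n\xi| .$$
Let $\gamma_*$ be the minimum of $\gamma_k$ over the active indices. By (5.1), $H$ is eventually positive if $\gamma_*(\xi)>0$ and negative if $\gamma_*(\xi)<0$. So at the zeros of $H$, the ratio $\lambda/L$ approaches the zero set of $\gamma_*$.

For active $k$, the set $\{\gamma_k\le0\}$ is the interval with endpoints
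$$\xi_k^-=1+\frac{a-2}{n+2},\qquad \xi_k^+=-1+\frac{a-2}{n-2}\ \ (k\ge1),\qquad\xi_0^+=\infty,$$
and $\gamma_k<0$ in its interior. We have $\xi_k^-<a/n<\xi_k^+$ if $a>a_k$, and the three numbers coincide if $a=a_k$. If more than one index is active, then $a\ge9/2$, so both endpoints decrease strictly in $k$. Moreover
$$\xi_k^--\xi_{k+1}^+=\frac{2(b_k-a)}{n(n+2)},\qquad b_k>a_{k+1}.$$

It follows that the zeros of $\gamma_*$ are exactly those in the table below. At each of them, $\gamma_j>0$ for every index $j$ not shown. The table uses the asymptotic forms of $G_k$ for $y_k\to0$ and $y_k\to\infty$, namely
$$G_k^\uparrow=\frac{d-1}4\,m^3np^n\mu\,e^{(n+2)\lambda},\qquad G_k^\downarrow=\frac{d-1}4\,mnp^n\mu^{-1}e^{-(n-2)\lambda}.$$

| Type | Zero $\xi$ | Condition | Local model $\Gamma$ |
|---|---|---|---|
| (i) | $\xi_k^-$ | $a_k<a<b_k$ | $G_k^\uparrow$ |
| (ii) | $\xi_{k+1}^+$ | $a_{k+1}<a<b_k$ | $G_{k+1}^\downarrow$ |
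| (iii) | $\xi_k^-=\xi_k^+$ | $a=a_k$, $k\ge1$ | $G_k$ |
| (iv) | $\xi_k^-=\xi_{k+1}^+$ | $a=b_k$ | $G_k^\uparrow+G_{k+1}^\downarrow$ |

Fix one of these zeros $\xi$, and consider the window $|\lambda/L-\xi|\le\varepsilon'$ for a small fixed $\varepsilon'>0$. On it $\delta\to0$, and (5.1) becomes
$$H=1-\Gamma+o(1+\Gamma),\qquad H'=-\Gamma'+o(1+\Gamma). \tag{5.4}$$
At each end of the window, $\Gamma$ tends to $0$ or to $\infty$.

For types (i) and (ii), $\log\Gamma$ is affine with a fixed non-zero slope. For type (iii) it is strictly concave, and the maximum of $\Gamma$ is given by (5.2). For type (iv) it is strictly convex. The inequality of arithmetic and geometric means, with weights $n/(2m)$ and $(n+2)/(2m)$, then gives
$$\min_{\lambda\in\mathbb R}\Gamma=\frac{(d-1)m}2\Big((m+2)^{n+2}m^{3n}p^{2m^2+2}\mu^{-2}\Big)^{1/(2m)}=(\mu_k^-/\mu)^{1/m}.$$
The extremum is attained at $\lambda/L\to a/n$ for type (iii) and at $\lambda/L\to m$ for type (iv). In both cases this limit is $\xi$, so the extremum lies in the window.

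By hypothesis these extreme values stay away from $1$. In all four cases $\Gamma$ is a multiple of a translate of a fixed function. Hence there is $c>0$ such that $|\Gamma'|\ge c$ wherever $|\Gamma-1|\le c$. By (5.4), the zeros of $H$ in the window are therefore simple, and they correspond one to one with the solutions of $\Gamma=1$, up to a distance $o(1)$. The local maxima of $v$ correspond to the solutions at which $\Gamma$ increases.

So type (i) gives one maximum and type (ii) gives none. Type (iii) gives one if $\mu<\mu_k^+$, and none otherwise. Type (iv) gives one if $\mu>\mu_k^-$, and none otherwise. In total there is one maximum for each $k$ with $\mu_k^-<\mu<\mu_k^+$. $\square$

**Proof of Corollary 1.3.** Only types (i) and (ii) occur. The maximum $\lambda_k$ satisfies $G_k^\uparrow(\lambda_k)\to1$, which is the stated formula.

The indices that give maxima form an interval of integers. Let $k-1$ and $k$ be two of them, so that $\lambda_k<\lambda_{k-1}$. By (5.1), $H\le2-G_k/2$. Integrating $w'=4pe^{-2\lambda}H$ gives
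$$w(\lambda_{k-1})-w(\lambda_k)\le4pe^{-2\lambda_k}-\tfrac12p^m\big(\phi_k(\lambda_k)-\phi_k(\lambda_{k-1})\big).$$
Since $\xi_k^-<a/n<\xi_{k-1}^-$, the bracket tends to $(d-1)m^2$. The first term is $o(p^m)$, because $a>a_k$ implies $2\xi_k^->n$. Hence $v(\lambda_{k-1})<v(\lambda_k)$ for small $p$. As $v$ decreases after its last local maximum, the leftmost one is the global maximum. $\square$
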